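# The Brownian domain of attraction of the random conductance model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the constant speed random walk among i.i.d. conductances $\mu_e\in[0,\infty)$ on $\mathbb Z^d$, $d\ge2$, assuming only that the positive conductances percolate. We prove that some rescaling of the walk converges to Brownian motion if and only if $u\mapsto\mathbb E[\mu_e\wedge u]$ is slowly varying. In that case the convergence holds in almost every environment, with an explicit time scale. For infinite mean, a Brownian limit was previously known for $d\ge3$, conductances bounded below, and tails asymptotic to $c/u$.

## 1. Introduction

Let $d\ge2$, and let $\omega=(\mu_e)$ be i.i.d. copies of a random variable $\mu\in[0,\infty)$, indexed by the nearest-neighbour edges of $\mathbb Z^d$. Our only standing assumption is
$$p:=\mathbb P(\mu>0)>p_c,$$
where $p_c$ is the bond percolation threshold. Let $\mathcal C$ be the infinite cluster of positive edges, $E(\mathcal C)$ its edge set, and $\mathbb P_0=\mathbb P(\,\cdot\mid0\in\mathcal C)$. Put $\mu_x=\sum_{e\ni x}\mu_e$, and let $\deg x$ be the number of positive edges at $x$.

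The *constant speed random walk* $X$ jumps from $x$ to $y$ at rate $\mu_{xy}/\mu_x$. The *variable speed random walk* $Y$ jumps at rate $\mu_{xy}$; we write $\mathcal L$ for its generator. The two are coupled by the clock $S$:
$$X_{S_t}=Y_t,\qquad S_t=\int_0^t\mu_{Y_s}\,ds .$$
Let $P_\omega$ be the quenched law of the walks started at $0$, and let $\mathbf P=\int P_\omega\,\mathbb P_0(d\omega)$ be the annealed law. Convergence of processes means weak convergence in $D([0,\infty),\mathbb R^d)$ with the $J_1$ topology. We write $W$ for standard Brownian motion.

### Previous results

* For $\mathbb P_0$-a.e. $\omega$, $n^{-1}Y_{n^2\cdot}\Rightarrow\sigma W$ with a deterministic $\sigma>0$. This is due to Barlow and Deuschel [BD] for $\mu\ge1$, and to Andres, Barlow, Deuschel and Hambly [ABDH] in general. They also show that $n^{-1}X_{n^2\cdot}$ has a Brownian limit if $\mathbb E\mu<\infty$, and tends to $0$ if $\mathbb E\mu=\infty$.
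* Barlow and Zheng [BZ] proved the quenched convergence $n^{-1}X_{n^2(\log n)\,\cdot}\Rightarrow\sigma W/\sqrt2$ when $d\ge3$, $\mu\ge1$ and $\mathbb P(\mu\ge u)\sim1/(2du)$. They remark, without proof, that their strategy also handles tails $c(\log u)^\rho/u$ with $\rho\ge-1$. To my knowledge this is the best previous Brownian result for infinite mean.
* If $\mu$ is bounded below by a positive constant and $\mathbb P(\mu>u)\sim cu^{-\alpha}$ with $\alpha\in(0,1)$, the limit is the fractional kinetics process. This is due to Barlow and Černý [BČ] for $d\ge3$ and to Černý [Č] for $d=2$.
* Černý and Wassmer [ČW] classified the annealed scaling limits of randomly trapped random walks. There the jump chain is independent of the environment, which excludes the present model.

### The new result

Define
$$L(u)=\mathbb E[\mu\wedge u],\qquad g(n)=\begin{cases}\log n,&d=2,\\1,&d\ge3,\end{cases}\qquad m(n)=\frac{n^2}{g(n)},\qquad \kappa=\frac{\mathbb E_0[\deg0]}{p}.$$
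The function $L(u)/u$ is continuous, eventually strictly decreasing, and tends to $0$. Hence for large real $n$ there is a unique $b(n)>0$ with
$$b(n)=m(n)\,L(b(n)).$$
Set
$$a(n)=\kappa\,n^2L(b(n)).$$

**Theorem 1.** *Let $d\ge2$ and $\mathbb P(\mu>0)>p_c$. The following are equivalent.*

**(i)** *$L$ is slowly varying at infinity.*

**(ii)** *For $\mathbb P_0$-a.e. $\omega$, under $P_\omega$, $(n^{-1}X_{a(n)t})_{t\ge0}\Rightarrow\sigma W$ as $n\to\infty$ through the reals.*

**(iii)** *There are $\alpha_n\in(0,\infty)$, $n\in\mathbb N$, possibly depending measurably on $\omega$, such that under $\mathbf P$ the processes $(n^{-1}X_{\alpha_nt})_{t\ge0}$ converge to a nondegenerate Brownian motion.*

*Moreover, under (i), for $\mathbb P_0$-a.e. $\omega$,*
$$S_{n^2t}/a(n)\to t\quad\text{locally uniformly in }t,\text{ in }P_\omega\text{-probability}.\tag{1}$$

This improves [BZ] in four ways. It includes $d=2$. It allows arbitrarily small and zero conductances. It replaces the tail asymptotics by condition (i). Finally, it shows that (i) cannot be weakened, even for annealed convergence with an environment-dependent time scale.

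Condition (i) is the classical condition for a weak law of large numbers, with some normalisation, for nonnegative i.i.d. sums [F, §VII.7].

**Examples.**

1. If $\mathbb P(\mu>u)\sim c/u$, then $a(n)\sim2c\kappa n^2\log n$ in every dimension $d\ge2$. Since $\kappa=2d$ when $p=1$, this contains the theorem of [BZ].
2. The tail need not be regularly varying. If $\mathbb P(\mu=2^k)=2^{-k}$ for $k\ge1$, then $a(n)\sim4d\,n^2\log_2n$.
3. The implicit equation for $b(n)$ matters. If $L(u)\sim\exp\sqrt{\log u}$, then $a(n)\sim\exp(1/2)\,\kappa n^2L(n^2)$.
4. The logarithm in $m(n)$ matters. If $d=2$ and $L(u)\sim\exp(\log u/\log\log u)$, using $n^2$ in place of $m(n)$ overestimates the time scale by the factor $\exp(1)$.

**Method.** We study the Laplace transform of the clock through a Schrödinger resolvent. After truncation, this resolvent has bounded Dirichlet energy whatever the potential is. A law of large numbers that is uniform over functions of bounded energy (Proposition 6) then handles the dependence between the walk and the large conductances. No local limit theorem is needed.

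Several ingredients are borrowed. Truncating the clock, and using subcritical clusters of large conductances, follow [BČ, BZ]. Comparison with a cluster of conductances bounded below follows [BP, Mat, ABDH]. Applying Borel–Cantelli along geometric scales follows [BS].

## 2. Results used

We write $|x|$ for the sup norm and $B(r)=\{x\in\mathbb Z^d:|x|\le r\}$. Inner products refer to counting measure. The constants $c,C$ are deterministic and $C_\omega$ is a.s. finite. None of them depends on $n$.

Call $\tau\in(0,1]$ *admissible* if $p_\tau:=\mathbb P(\mu\ge\tau)>p_c$. All small $\tau$ are admissible. Let $\mathcal G=\mathcal G_\tau\subset\mathcal C$ be the infinite cluster of edges with $\mu_e\ge\tau$.

Also fix $M\ge1$ with $\mathbb P(\mu>M)<p_c$. Let $\mathcal K(x)$ be the vertex set of the cluster of $x$ formed by edges with $\mu_e>M$, and let $D_x=|\mathcal K(x)|$. These clusters are finite, and $Y$ moves between them at rate at most $2dM$. So $Y$ does not explode.

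**(F1)** [ABDH, Theorem 1.1]. For $\mathbb P_0$-a.e. $\omega$, $n^{-1}Y_{n^2\cdot}\Rightarrow\sigma W$ under $P_\omega$.

**(F2)** [ABDH, consequence of Theorem 1.2]. If $d\ge3$, then $\mathbb P_0$-a.s.,
$$\int_0^\infty P_\omega(Y_t=x)\,dt\le C_\omega(1+|x|)^{2-d}\qquad\text{for all }x\in\mathcal C.$$

**(F3)** Under $\mathbf P$, the environment seen from $Y_t$ is stationary and ergodic. This is a standard consequence of the symmetry, non-explosion and irreducibility of $Y$ on $\mathcal C$; see [DFGW].

**(F4)** [Ba, Theorem 1 and (0.5)]. Let $q_t(x,y)$ be the transition density of the rate-one simple random walk on $\mathcal G$, with respect to the degree measure of $\mathcal G$. There are $\epsilon>0$ and random variables $t_x\ge1$ with $\mathbb P(x\in\mathcal G,\ t_x\ge r)\le C\exp(-cr^\epsilon)$ such that, for $x,y\in\mathcal G$,
$$q_t(x,y)\le Ct^{-d/2}\exp(-c|x-y|_1^2/t)\qquad\text{whenever }t\ge t_x\vee|x-y|_1 .$$

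**(F5)** Percolation estimates [G, Chapters 6 and 11]. The variable $D_x$ has exponential tails. If $d=2$, the probability that some lattice path from $0$ to distance $h$ avoids all vertices of $\mathcal G$ is at most $C\exp(-ch)$. Indeed, by exponential decay in the subcritical dual, outside an event of that probability an open circuit in $B(h)$ surrounds $B(h/2)$, and $B(h/2)$ is joined to infinity.

**(F6)** Talagrand's inequality, in the form of [Mas]. Let $\xi_1,\dots,\xi_k$ be independent and centred, let $\mathcal A\subset\mathbb R^k$ be bounded, and put $Z=\sup_{z\in\mathcal A}|\sum_iz_i\xi_i|$. Suppose that $|z_i\xi_i|\le\beta$ and $\sum_iz_i^2\,\mathbb E\xi_i^2\le v$ for all $z\in\mathcal A$. Then, with a universal constant $C$,
$$\mathbb P\big(Z>2\,\mathbb EZ+C(\sqrt{vs}+\beta s)\big)\le\exp(-s),\qquad s>0.$$

We also use the ergodic theorem and the $L^q$ maximal ergodic inequality on $\mathbb Z^d$, the moment inequalities of Rosenthal and of von Bahr and Esseen, and basic facts on regular variation [BGT, §1.5].

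## 3. Green function estimates

This section makes no assumption on $L$. Let $n\ge3$ and $\lambda=n^{-2}$. For $x,y\in\mathcal C$ put
$$G_n(x,y)=\int_0^\infty\exp(-\lambda t)\,P^x_\omega(Y_t=y)\,dt,$$
where $P_\omega^x$ is the law started at $x$. Put $G_n=0$ off $\mathcal C\times\mathcal C$. The kernel $G_n$ is symmetric, and $\sum_yG_n(x,y)=n^2$ for $x\in\mathcal C$. The corresponding energy is
$$\mathcal E_n(\varphi)=\sum_{\{x,y\}\in E(\mathcal C)}\mu_{xy}(\varphi(x)-\varphi(y))^2+\lambda\sum_{x\in\mathcal C}\varphi(x)^2 .$$

Let $T$ be an independent exponential time of mean $n^2$. By the strong Markov property, for $x\in\mathcal C$,
$$P_\omega(Y\text{ visits }x\text{ before }T)=G_n(0,x)/G_n(x,x).\tag{2}$$

For a bounded function $V\ge0$ on $\mathcal C$, put
$$w_V(x)=E_\omega\int_0^\infty\exp\Big(-\lambda t-\int_0^tV(Y_s)\,ds\Big)\mathbf 1_{\{Y_t=x\}}\,dt .$$
Then $(\lambda+V(x))w_V(x)$ is the probability that the walk killed at rate $\lambda+V$ dies at $x$. We have
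$$0\le w_V\le w_0=G_n(0,\cdot),\qquad\sum_x(\lambda+V(x))w_V(x)=1,\qquad\mathcal E_n(w_V\wedge\ell)\le\ell\quad(\ell>0).\tag{3}$$
To see the last bound, also kill the walk on leaving a finite set $\Lambda\ni0$. The resulting function $w^\Lambda$ vanishes off $\Lambda$ and solves $(\lambda+V-\mathcal L)w^\Lambda=\mathbf 1_{\{0\}}$ on $\Lambda$. Testing against $w^\Lambda\wedge\ell$ gives $\mathcal E_n(w^\Lambda\wedge\ell)\le w^\Lambda(0)\wedge\ell\le\ell$. Now let $\Lambda\uparrow\mathcal C$ and apply Fatou's lemma.

Fix an admissible $\tau$, and put $R_n(x,y)=\int_0^\infty\exp(-\lambda t)q_t(x,y)\,dt$ for $x,y\in\mathcal G$. This is the inverse of the operator on $\ell^2(\mathcal G)$ with quadratic form
$$\sum_{\{x,y\}\in E(\mathcal G)}(\varphi(x)-\varphi(y))^2+\lambda\sum_{x\in\mathcal G}\deg_{\mathcal G}(x)\varphi(x)^2 .$$
This form is at most $(2d/\tau)\mathcal E_n(\varphi)$. By Cauchy–Schwarz, for $\xi$ finitely supported in $\mathcal G$ and $\varphi$ of finite energy,
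$$\langle\xi,\varphi\rangle^2\le(2d/\tau)\,\mathcal E_n(\varphi)\,\langle\xi,R_n\xi\rangle.\tag{4}$$
Apply this with $\xi\ge0$ and $\varphi=G_n^\Lambda\xi$, where $G_n^\Lambda$ is the kernel killed outside $\Lambda$. Then $\mathcal E_n(\varphi)=\langle\xi,\varphi\rangle$, and letting $\Lambda\uparrow\mathcal C$ gives
$$\langle\xi,G_n\xi\rangle\le(2d/\tau)\,\langle\xi,R_n\xi\rangle.\tag{5}$$
By the Markov property and (F4),
$$R_n(x,y)\le R_n(x,x)\le t_x+Cg(n),\qquad\sum_yR_n(x,y)\le n^2.\tag{6}$$
In particular, the stationary field
$$\Xi_x=\mathbf 1_{\{x\in\mathcal G\}}\sup_{n\ge3}R_n(x,x)/g(n)$$
is integrable.

**Lemma 2.** *There is a stationary field $Q_x>0$, with all moments finite and depending only on the indicators $\mathbf 1_{\{\mu_e>M\}}$, such that $G_n(x,x)\ge g(n)/Q_x$ for all $x\in\mathcal C$ and $n\ge3$.*

*Proof.* By Cauchy–Schwarz, $\varphi(x)^2\le G_n(x,x)\mathcal E_n(\varphi)$ for every finitely supported $\varphi$. If $d\ge3$, take $\varphi=\mathbf 1_{\mathcal K(x)}$ and $Q_x=(2dM+1)D_x$.

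Let $d=2$. By translation, take $x=0$. Put
$$\psi(z)=\Big(1-\frac{2\log(1+|z|)}{\log n}\Big)_+,\qquad\varphi(y)=\max_{z\in\mathcal K(y)}\psi(z).$$
Then $\varphi(0)=1$ and $\varphi$ is finitely supported.

Suppose $y,y'$ are neighbours with $\varphi(y)>\varphi(y')$. Then $\mu_{yy'}\le M$. Choose $z\in\mathcal K(y)$ with $\psi(z)=\varphi(y)$. We have $|z|\le\sqrt n$ and $|y'-z|\le D_z$, so
$$\varphi(y)-\varphi(y')\le\psi(z)-\psi(y')\le\frac{2D_z}{(1+|z|)\log n}.$$
Each $z$ arises from at most $4D_z$ edges. Hence
$$\mathcal E_n(\varphi)\le\frac{16M}{(\log n)^2}\sum_{|z|\le\sqrt n}\frac{D_z^3}{(1+|z|)^2}+\frac1{n^2}\sum_{|z|\le\sqrt n}D_z\le\frac{C}{\log n}\,\sup_{r\ge0}\frac1{|B(r)|}\sum_{z\in B(r)}D_z^3,$$
where the first sum was split into dyadic annuli. Let $Q_0$ be $C$ times the supremum. It has all moments by (F5) and the maximal ergodic inequality. ∎

Put $\Gamma(r)=r^{2-d}$ if $d\ge3$, and $\Gamma(r)=1+\log^+(1/r)$ if $d=2$. Write $\Gamma_n(x)=\Gamma((1+|x|)/n)$.

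**Lemma 3.** *$\mathbb P_0$-a.s., for all large $n=2^k$ and all $x$, we have $n^{d-2}G_n(0,x)\le C_\omega\Gamma_n(x)$.*

*Proof.* For $d\ge3$ this follows from (F2). Let $d=2$, $x\in\mathcal C$, $G=G_n(0,\cdot)$ and $\ell=G(x)$.

At each $y\in\mathcal C\setminus\{0\}$ we have $\mathcal LG(y)=\lambda G(y)>0$, so $G$ is strictly larger at some neighbour of $y$. Since $G$ is summable, following such neighbours from $x$ gives a path to $0$ along which $G\ge\ell$. In particular $G\le G(0)$. The function $\varphi=(G\wedge\ell)/\ell$ equals $1$ on this path, and $\mathcal E_n(\varphi)\le1/\ell$ by (3).

*Case $|x|\le\sqrt n$.* Here $\Gamma_n(x)\ge c\log n$. It therefore suffices to take $x=0$ and show $\ell\le C_\omega\log n$. Fix $z\in\mathcal G$ and a self-avoiding path in $\mathcal C$ from $0$ to $z$, with resistance $r_\omega=\sum1/\mu_e$. Cauchy–Schwarz along that path, together with (4), gives
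$$1=\varphi(0)\le(r_\omega/\ell)^{1/2}+\varphi(z)\le(r_\omega/\ell)^{1/2}+(CR_n(z,z)/\ell)^{1/2}.$$
The claim follows from (6).

*Case $|x|>\sqrt n$.* Let $h=\lceil n^{1/4}\rceil$. By (F4), (F5) and Borel–Cantelli, the following hold a.s. for all large $n=2^k$:

* $t_z\le n^{1/8}$ for all $z\in\mathcal G\cap B(n)$;
* every lattice path that starts in $B(n)$ and reaches distance $h$ from its starting point meets $\mathcal G$.

Let $z,z'\in\mathcal G\cap B(n)$ with $\rho=|z-z'|_1\ge h$. For $t\le\rho/10$, the Poisson bound on the number of jumps gives $q_t(z,z')\le2^{-\rho}$. For $\rho/10\le t\le\rho$, we have $q_t(z,z')\le(q_t(z,z)q_t(z',z'))^{1/2}\le C/t$. For $t\ge\rho$, (F4) applies directly. Integrating,
$$R_n(z,z')\le C\big(1+\log^+(n/\rho)\big).\tag{7}$$

Put $r=|x|\wedge n$ and $J=\lfloor r/(2h)\rfloor$. Then $J\ge cn^{1/4}$ and $Jh\ge r/4$. For each $1\le j\le J$, the path from $0$ to $x$ crosses the annulus $\{(2j-1)h\le|z|\le2jh\}$, so it contains a point $z_j\in\mathcal G$ of that annulus. These points satisfy $|z_i-z_j|\ge|i-j|h$.

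Let $\nu$ be the uniform probability on $z_1,\dots,z_J$. Since $\langle\nu,\varphi\rangle=1$, the bounds (4), (6) and (7) give
$$\ell\le C\langle\nu,R_n\nu\rangle\le\frac{C(n^{1/8}+\log n)}J+\frac CJ\sum_{i=1}^J\Big(1+\log\frac n{ih}\Big)\le C\Big(1+\log\frac nr\Big)\le C\Gamma_n(x).\qquad∎$$

## 4. Sufficiency: (i) implies (1) and (ii)

Assume that $L$ is slowly varying. Then $u/L(u)$ is regularly varying of index $1$, so $b(n)$ and $a(n)$ are regularly varying of index $2$.

Since $L(u)=\int_0^u\mathbb P(\mu>v)\,dv$, we have $\frac u2\,\mathbb P(\mu>u)\le L(u)-L(u/2)$. Also, for $\varepsilon\in(0,1)$,
$$\mathbb E(\mu\wedge u)^2=2\int_0^uv\,\mathbb P(\mu>v)\,dv\le2\varepsilon uL(u)+2u\big(L(u)-L(\varepsilon u)\big).$$
Thus $u\,\mathbb P(\mu>u)=o(L(u))$ and $\mathbb E(\mu\wedge u)^2=o(uL(u))$.

Abbreviate $a=a(n)$, $b=b(n)$, $m=m(n)$, and put $\eta_e=(\mu_e\wedge b)/L(b)$. Since $b=mL(b)$,
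$$0\le\eta_e\le m,\qquad\mathbb E\eta_e=1,\qquad\mathbb E\eta_e^2/m\to0,\qquad m\,\mathbb P(\mu>b)\to0.\tag{8}$$

**Until the last paragraph of this section, $n$ runs through the powers $2^k$.** Put $N=n^d/m$. Thus $N=k\log2$ if $d=2$, and $N=2^{k(d-2)}$ if $d\ge3$.

For a fixed $K\in\mathbb N$, write $B=B(Kn)$. For a function $\varphi$ on vertices, write
$$\widehat\varphi(e)=\sum_{x\in e\cap B}\varphi(x).$$
By (F1), $\mathbb P_0$-a.s.,
$$\lim_{K\to\infty}\limsup_nP_\omega\big(Y\text{ leaves }B(Kn)\text{ before }T\big)=0.\tag{9}$$

### 4.1 Weighted sums and truncation

Given a finite partition of $[0,\infty)$ into intervals, its *label field* $\mathcal F$ is the $\sigma$-field recording which cell contains each $\mu_e$. Given $\mathcal F$, the conductances are independent. Moreover $\mathbb E[h(\mu_e)\mid\mathcal F]\le C\,\mathbb Eh(\mu)$ for every $h\ge0$, where $C$ depends only on the probabilities of the cells.

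**Lemma 4.** *Let $\mathcal F$ be a label field, and let $H_x\ge0$ be a stationary $\mathcal F$-measurable field with all moments finite. Let $A_n(e)$ be $\mathcal F$-measurable, with $0\le A_n(e)\le\sum_{x\in e\cap B}\Gamma_n(x)H_x$. Let $\chi_e=h_n(\mu_e)$, where $0\le h_n\le m$ and $\mathbb Eh_n(\mu)\le1$. Then a.s. $n^{-d}\sum_eA_n(e)$ is bounded, and*
$$n^{-d}\sum_eA_n(e)\big(\chi_e-\mathbb E[\chi_e\mid\mathcal F]\big)\to0.$$

Since $\Gamma_n$ is bounded below on $B$, the lemma covers bounded nonnegative $\mathcal F$-measurable weights on the edges meeting $B$.

*Proof.* Take $(q,s)=(4,5)$ if $d=2$, and $(q,s)=(1+\frac1d,1+\frac2d)$ if $d\ge3$. In both cases $n^{-d}\sum_{x\in B}\Gamma_n(x)^s$ is bounded. Hölder's inequality and the ergodic theorem give $n^{-d}\sum_eA_n(e)^r\le C_\omega$ for $1\le r\le q$, with an $\mathcal F$-measurable $C_\omega$. For these $r$, the conditional $r$-th absolute central moment of $\chi_e$ is at most $Cm^{r-1}$.

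If $d=2$, Rosenthal's inequality bounds the conditional fourth moment of the displayed sum by $C_\omega(N^{-2}+N^{-3})$. If $d\ge3$, the von Bahr–Esseen inequality bounds its conditional $q$-th absolute moment by $C_\omega N^{1-q}$. Both bounds are summable in $k$. Apply Borel–Cantelli conditionally on $\mathcal F$. ∎

Define the truncated clock $\widetilde S_t=\int_0^t\sum_{e\ni Y_s}(\mu_e\wedge b)\,ds$.

**Lemma 5.** *$\mathbb P_0$-a.s., $P_\omega(S_T\ne\widetilde S_T)\to0$.*

*Proof.* By (2) and Lemmas 2 and 3, the probability of visiting $x$ before $T$ is at most $C_\omega n^{-d}m\,\Gamma_n(x)Q_x$. So the probability of visiting, before $T$, a vertex of $B$ incident to an edge with $\mu_e>b$ is at most
$$C_\omega n^{-d}\sum_eA_n(e)\chi_e,\qquad A_n(e)=\sum_{x\in e\cap B}\Gamma_n(x)Q_x,\qquad\chi_e=m\mathbf 1_{\{\mu_e>b\}}.$$
Here $\mathbb E\chi_e\le1$, and $\mathbb E\chi_e\to0$ by (8). Lemma 4, with the partition $[0,M],(M,\infty)$, shows that the bound tends to $0$. Now use (9). ∎

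### 4.2 A law of large numbers uniform over functions of bounded energy

**Proposition 6.** *Almost surely, for all $K,\ell\in\mathbb N$,*
$$\sup\Big\{\Big|n^{-d}\sum_{e\in E(\mathcal C)}\widehat\varphi(e)\big(\eta_e-\tfrac1p\big)\Big|\ :\ \varphi:\mathcal C\to[0,\ell],\ \ \mathcal E_n(\varphi)\le\ell n^{d-2}\Big\}\to0.$$

*Proof.* Fix $K$, $\ell$ and an admissible rational $\tau$. Let $\mathcal F$ be the label field of the partition $\{0\},(0,\tau),[\tau,\infty)$. Then $\mathcal C$, $\mathcal G$ and $R_n$ are $\mathcal F$-measurable.

Put $\beta_n=\mathbb E[\eta_e\mid\mu_e\ge\tau]$. Once $b\ge1$, we have $\eta_e\le\tau/L(1)$ on $\{\mu_e<\tau\}$. Since $\mathbb E\eta_e=1$, it follows that
$$\Big|\beta_n-\frac1p\Big|\le\varepsilon_1(\tau):=\frac1{p_\tau}-\frac1p+\frac\tau{p_cL(1)},\qquad\mathbb E[\eta_e\mid\mathcal F]\le\max\Big(\frac1{p_c},\frac1{L(1)}\Big).$$
Split the sum in the proposition as
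$$\sum_{e\in E(\mathcal G)}\widehat\varphi(e)(\eta_e-\beta_n)\ +\ \big(\beta_n-\tfrac1p\big)\sum_{e\in E(\mathcal G)}\widehat\varphi(e)\ +\sum_{e\in E(\mathcal C)\setminus E(\mathcal G)}\widehat\varphi(e)\big(\eta_e-\tfrac1p\big).\tag{10}$$

*The second and third terms.* In this paragraph $C$ does not depend on $\tau$. The second term is at most $Cn^d\varepsilon_1(\tau)$ in absolute value. The third is at most $2\ell\sum(\eta_e+1/p)$, summed over the edges of $E(\mathcal C)\setminus E(\mathcal G)$ that meet $B$. By Lemma 4 and the ergodic theorem, $n^{-d}$ times this bound has limit superior at most $C\varepsilon_2(\tau)$, where
$$\varepsilon_2(\tau)=\mathbb P\big(e\in E(\mathcal C)\setminus E(\mathcal G_\tau)\big).$$
Every edge of $\mathcal C$ is joined to a given $\mathcal G_{\tau_0}$ by a finite path of positive edges. Hence $E(\mathcal G_\tau)\uparrow E(\mathcal C)$ as $\tau\downarrow0$. So both $\varepsilon_1(\tau)$ and $\varepsilon_2(\tau)$ tend to $0$.

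*The first term.* Let $\Phi_n$ be the set of functions $\varphi:\mathcal G\cap B\to[0,\ell]$ such that
$$\langle\xi,\varphi\rangle^2\le(2d/\tau)\,\ell n^{d-2}\langle\xi,R_n\xi\rangle\qquad\text{for all }\xi\text{ supported in }\mathcal G\cap B .$$
By (4), $\Phi_n$ contains the restriction of every $\varphi$ in the proposition. Unlike the original class, $\Phi_n$ is $\mathcal F$-measurable. Put
$$\xi=n^{-d}\sum_{e\in E(\mathcal G)}(\eta_e-\beta_n)\mathbf 1_{e\cap B},\qquad Z_n=\sup_{\varphi\in\Phi_n}|\langle\xi,\varphi\rangle| .$$
The first term of (10) is at most $n^dZ_n$ in absolute value.

Given $\mathcal F$, the variables $\eta_e-\beta_n$, $e\in E(\mathcal G)$, are independent and centred. They are bounded by $m$ in absolute value and have variance at most $\mathbb E\eta_e^2/p_c$. By (6),
$$\mathbb E[Z_n^2\mid\mathcal F]\le Cn^{d-2}\,\mathbb E[\langle\xi,R_n\xi\rangle\mid\mathcal F]\le Cn^{-d-2}\,\mathbb E\eta_e^2\sum_{x\in\mathcal G\cap B}R_n(x,x)\le C\,\frac{\mathbb E\eta_e^2}m\,n^{-d}\sum_{x\in B}\Xi_x .$$
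This tends to $0$ a.s., by (8) and the ergodic theorem.

Now apply (F6) conditionally on $\mathcal F$. Each summand $n^{-d}\widehat\varphi(e)(\eta_e-\beta_n)$ is bounded by $2\ell n^{-d}m=2\ell/N$. Their variances sum to at most $Cn^{-d}m=C/N$. Taking $s=\sqrt N$ gives
$$\mathbb P\big(Z_n>2\,\mathbb E[Z_n\mid\mathcal F]+CN^{-1/4}\,\big|\,\mathcal F\big)\le\exp(-\sqrt N).$$
Since $N\ge k\log2$, this is summable in $k$. Hence $Z_n\to0$ a.s.

Letting $\tau\downarrow0$ through the rationals completes the proof. ∎

### 4.3 The Laplace transform of the clock

Fix $(j,\theta)\in\{(1,1),(0,2)\}$. On $\mathcal C$ define
$$F(x)=\sum_{e\ni x}\eta_e,\qquad f(x)=\frac{\deg x}p,\qquad V=\lambda\Big(j+\frac{\theta F}\kappa\Big),\qquad w=w_V .$$
Then
$$U_n:=\lambda\sum_xw(x)=E_\omega\exp\big(-jT/n^2-\theta\widetilde S_T/a\big).$$
We claim that, $\mathbb P_0$-a.s.,
$$U_n\to\frac1{1+j+\theta}=\frac13.\tag{11}$$
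The identity in (3) gives $1-(1+j+\theta)U_n=(\theta/\kappa)(I_1+I_2+I_3)$, where
$$I_1=\lambda\sum_{\mathcal C\cap B}w\,(F-f),\qquad I_2=\lambda\sum_{\mathcal C\setminus B}w\,(F-f),\qquad I_3=\lambda\sum_{\mathcal C}w\,(f-\kappa).$$

*The term $I_1$.* Put $v=n^{d-2}w$, so that
$$I_1=n^{-d}\sum_{e\in E(\mathcal C)}\widehat v(e)\big(\eta_e-\tfrac1p\big).$$
By (3) and Lemma 3, $v\le C_\omega\Gamma_n$. Given a rational $\delta\in(0,1)$, choose an integer $\ell\ge C_\omega\Gamma(\delta)$.

By (3), $\mathcal E_n(v\wedge\ell)\le\ell n^{d-2}$. So the contribution of $v\wedge\ell$ to $I_1$ tends to $0$, by Proposition 6.

The remainder satisfies $0\le v-v\wedge\ell\le C_\omega\Gamma_n\mathbf 1_{B(\delta n)}$. Its contribution is at most
$$C_\omega n^{-d}\sum_{x\in B(\delta n)}\Gamma_n(x)\sum_{e\ni x}\big(\eta_e+\tfrac1p\big)$$
in absolute value. By Lemma 4 with the trivial partition, the limit superior of this is at most $CC_\omega\int_{|z|\le\delta}\Gamma(|z|)\,dz$. The integral tends to $0$ with $\delta$. Hence $I_1\to0$ for each $K$.

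*The term $I_2$.* Since $\theta\ge1$ and $f$ is bounded, $|I_2|\le C\sum_{x\notin B}(\lambda+V(x))w(x)$. This sum is the probability that the walk killed at rate $\lambda+V$ dies outside $B$. That is at most the probability of leaving $B$ before $T$. By (9), $\lim_K\limsup_n|I_2|=0$.

*The term $I_3$.* Put $\mathcal M_t=\exp(-\lambda t-\int_0^tV(Y_s)\,ds)$ and $\Delta_t=\int_0^t(f(Y_s)-\kappa)\,ds$. Then
$$I_3=E_\omega\Big[\lambda\int_0^\infty\mathcal M_t\,d\Delta_t\Big].$$
Since $\mathbb E_0f(0)=\kappa$, (F3) gives $\Delta_t/t\to0$ a.s. So for each $\varepsilon>0$ we have $|\Delta_t|\le\varepsilon t+C'$ for all $t$, where $C'$ depends on $\varepsilon$, $\omega$ and the path, but not on $n$. Integrating by parts,
$$\Big|\lambda\int_0^\infty\mathcal M_t\,d\Delta_t\Big|\le\lambda\int_0^\infty(\varepsilon t+C')\,(-d\mathcal M_t)\le\varepsilon+\lambda C'.$$
The left side is also bounded by $\sup|f-\kappa|$. By bounded convergence, $I_3\to0$. This proves (11).

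### 4.4 Conclusion

Since $E_\omega\exp(-2T/n^2)=1/3$, the two cases of (11) give
$$E_\omega\Big[\big(\exp(-T/n^2)-\exp(-\widetilde S_T/a)\big)^2\Big]\to\frac13-\frac23+\frac13=0.$$
The law of $T/n^2$ does not depend on $n$. Together with Lemma 5, this shows that $S_T/a-T/n^2\to0$ in $P_\omega$-probability.

Let $0<\varepsilon<t$. As $S$ is increasing and independent of $T$,
$$P_\omega\big(S_{n^2t}/a>t+2\varepsilon\big)\,P_\omega\big(t\le T/n^2\le t+\varepsilon\big)\le P_\omega\big(S_T/a-T/n^2>\varepsilon\big)\to0.$$
The second factor on the left is a positive constant. The event $\{S_{n^2t}/a<t-2\varepsilon\}$ is handled in the same way, using $t-\varepsilon\le T/n^2\le t$. So $S_{n^2t}/a\to t$ in probability for every $t$. By monotonicity, (1) holds along $n=2^k$.

Finally, let $n=r2^k$ with $r\in[1,2)$. Regular variation gives $a(n)/(r^2a(2^k))\to1$ uniformly in $r$. Since $S_{n^2t}=S_{4^kr^2t}$, (1) follows for real $n\to\infty$. The inverse $\iota_n$ of $t\mapsto S_{n^2t}/a(n)$ therefore tends to the identity, locally uniformly in probability. We have $X_{a(n)t}=Y_{n^2\iota_n(t)}$, so (F1) and the continuity of $W$ give (ii). ∎

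## 5. Necessity

The implication (ii)⇒(iii) follows by integrating over $\omega$. To prove (iii)⇒(i), assume (iii), write $X^{(n)}_t=n^{-1}X_{\alpha_nt}$, and suppose that $L$ is not slowly varying. We show that, along a subsequence, $X^{(n)}$ spends a macroscopic time at a single point with probability bounded below.

**Choice of scales.** We have $0\le L(2u)-L(u)\le u\,\mathbb P(\mu>u)\le L(u)$. Since $L$ is monotone and not slowly varying, there are $\delta>0$ and $u_i\to\infty$ with $u_i\,\mathbb P(\mu>u_i)\ge\delta L(u_i)$. Since $u_i/L(u_i)\to\infty$, we can choose integers $n_i\to\infty$ with $m(n_i)\sim u_i/L(u_i)$.

Drop the index $i$, and write $\pi=\mathbb P(\mu>u)$ and $g=g(n)$. All statements below are for large $i$. Our choices give
$$\delta/2\le m(n)\pi\le2,\qquad n^2L(u)\le2ug.\tag{12}$$
Call a vertex *deep* if it is incident to an edge with $\mu_e>u$. Let $\mathcal N(t)$ be the number of distinct deep vertices visited by $Y$ up to time $t$.

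**Step 1: few deep vertices are visited.** Let $r\ge3$. By (2) and Lemma 2, the quenched probability of visiting $x$ by time $r^2$ is at most $3G_r(0,x)Q_x/g(r)$. Sum over deep $x$, and use translation invariance and $\sum_xG_r(x,0)\le r^2$. This gives
$$\mathbf E\,\mathcal N(r^2)\le Cm(r)\,\mathbb E[Q_0\mathbf 1_{\{0\text{ deep}\}}]\le Cm(r)\pi.\tag{13}$$
The last inequality follows by conditioning on the indicators $\mathbf 1_{\{\mu_e>M\}}$, which determine $Q_0$.

By (F3), the clock truncated at level $u$ has annealed mean
$$t\,\mathbb E_0\sum_{e\ni0}(\mu_e\wedge u)=\kappa tL(u)$$
at time $t$; the equality follows by conditioning on the set of positive edges. This truncated clock equals $S_t$ when $\mathcal N(t)=0$. For fixed $\varepsilon\in(0,1)$ we have $m(\varepsilon n)/m(n)\to\varepsilon^2$. So (12), (13) and Markov's inequality give
$$\mathbf E\,\mathcal N(n^2)\le C,\qquad\limsup_i\mathbf P\big(S_{\varepsilon^2n^2}>ug\big)\le C\varepsilon^2,\tag{14}$$
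with $C$ independent of $\varepsilon$.

**Step 2: $Y$ spends time of order $g$ at deep vertices.** Fix an admissible $\tau$. Let $\vartheta$ be the indicator of the set of deep vertices of $\mathcal G$, and let $Z=\int_0^{n^2}\vartheta(Y_t)\,dt$. For an edge $e\ni0$ and $u>\tau$,
$$\mathbb E\vartheta(0)\ge\mathbb P\big(e\in E(\mathcal G),\ \mu_e>u\big)=\mathbb P\big(e\in E(\mathcal G)\big)\,\pi/p_\tau .$$
By (F3) and (12), $\mathbf EZ\ge cn^2\pi\ge cg$.

For the second moment, put $\vartheta_r=\vartheta\mathbf 1_{B(r)}$. We use (F3), then translation invariance and Fatou's lemma, and then (5):
$$\mathbf EZ^2\le Cn^2\,\mathbb E\Big[\vartheta(0)\sum_yG_n(0,y)\vartheta(y)\Big]\le Cn^2\liminf_{r\to\infty}\frac{\mathbb E\langle\vartheta_r,G_n\vartheta_r\rangle}{|B(r)|}\le Cn^2\liminf_{r\to\infty}\frac{\mathbb E\langle\vartheta_r,R_n\vartheta_r\rangle}{|B(r)|}.$$
Condition on the indicators $\mathbf 1_{\{\mu_e\ge\tau\}}$, which determine $\mathcal G$ and $R_n$. The conditional mean of $\vartheta(x)\vartheta(y)$ is at most $C\pi$ if $|x-y|_1\le1$, and at most $C\pi^2$ otherwise. By (6), the integrability of $\Xi_0$, and (12),
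$$\mathbf EZ^2\le Cn^2(\pi g+\pi^2n^2)\le Cg^2.$$
The Paley–Zygmund inequality now gives constants $c_1,\gamma>0$ with
$$\mathbf P(Z\ge c_1g)\ge7\gamma.\tag{15}$$

**Step 3: an atom in the occupation measure.** Using (14), (F1) and (iii), choose positive constants $J,K,t_1,\varepsilon,\rho,t_0$, in this order, so that each of the following six events has probability at least $1-\gamma$ for large $i$:
$$\mathcal N(n^2)\le J,\qquad\sup_{t\le n^2}|Y_t|\le Kn,\qquad\sup_{t\le t_1}|X^{(n)}_t|>K,$$
$$S_{\varepsilon^2n^2}\le ug,\qquad\sup_{t\le\varepsilon^2n^2}|Y_t|>\rho n,\qquad\sup_{t\le t_0}|X^{(n)}_t|\le\rho .$$
By (15), with probability at least $\gamma$ all six occur and $Z\ge c_1g$. We work on this event.

The second and third conditions imply $S_{n^2}<t_1\alpha_n$. The last three imply $t_0\alpha_n<S_{\varepsilon^2n^2}\le ug$.

By the first condition and $Z\ge c_1g$, there is a deep vertex $x$ at which $Y$ spends time at least $c_1g/J$ before time $n^2$. Since $\mu_x>u$, the walk $X$ spends time at least $c_1ug/J$ at $x$ before time $S_{n^2}$. Hence $X^{(n)}$ spends time at least $c_1t_0/J$ at a single point during $[0,t_1]$. Therefore
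$$\int_0^{t_1}\!\!\int_0^{t_1}\mathbf P\big(X^{(n)}_s=X^{(n)}_t\big)\,ds\,dt\ge\gamma\,(c_1t_0/J)^2$$
for all large $i$.

On the other hand, for $s\ne t$, (iii) and the portmanteau theorem give $\mathbf P(X^{(n)}_s=X^{(n)}_t)\to0$. By dominated convergence the double integral tends to $0$. This contradiction proves (i) and completes the proof of Theorem 1. ∎
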